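\documentclass{amsart}
\usepackage{amsmath,amssymb,stmaryrd}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\Cob}{\mathbf{Cob}}
\newcommand{\DisAb}{\mathbf{DisAb}}
\newcommand{\br}[1]{\llbracket #1\rrbracket}
\newcommand{\pair}[1]{\langle #1\rangle}
\DeclareMathOperator{\Kh}{Kh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Alt}{Alt}

\title{Functoriality of Khovanov homology without movie moves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Clark, Morrison and Walker that
disoriented Khovanov homology is functorial, with no ambiguity of sign.
The proof uses neither the Carter--Saito movie moves nor any formula for the
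Reidemeister chain maps, and it treats $S^3$ and $B^3$ at once.

The idea is to carry the crossings of a diagram along an isotopy as rigid
vertices. The resulting chain map respects the cube of resolutions, and this
leaves no room for it to depend on the moves used. Two diagrams in general
position are then compared through a third that contains the crossings of both.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Khovanov's complex \cite{Kh} is built from a diagram of a link. Reidemeister
moves and Morse moves give chain maps, so a movie of a cobordism gives a chain
map too, and one would like this map to depend only on the cobordism. It does,
up to sign \cite{Ja,Kh2,BN}. Clark, Morrison and Walker \cite{CMW} removed the
sign by rebuilding the complex out of `disoriented' curves and surfaces, which
form a category $\DisAb$. We give a new proof of their result, in the following
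form.

\begin{thm}\label{thm:main}
Let $M$ be $S^3$ or $B^3$. There is a functor $\Kh$ from the category of
oriented tangles in $M$ (links, if $M=S^3$) and oriented cobordisms in
$M\times I$, modulo isotopy rel boundary, to the homotopy category of graded
complexes over $\DisAb$. It sends a tangle with regular projection $D$ to the
disoriented complex $\br D$, sends isotopies to isomorphisms of degree zero,
and respects planar composition.
\end{thm}

\begin{thm}\label{thm:compare}
For a link diagram $D$, the graded Euler characteristic of $\br D$ is the Jones
polynomial. Let $C(D)$ be the original complex. There are a faithful functor
$\Alt$ and isomorphisms $\Alt C(D)\cong\br D$ under which $\Kh(\Sigma)$ is, up
to sign, the map that the original theory assigns to a movie of $\Sigma$.
\end{thm}

These contain Theorems 1.1 and 1.2 of \cite{CMW} and the version for tangles
proved there. They also cover cobordisms in $S^3\times I$, a case first settled
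by Morrison, Walker and Wedrich \cite{MWW}.

Every earlier proof we know rests on Carter and Saito's classification
\cite{CS} of the ways in which two movies of a surface can differ. In
\cite{CMW}, the fifteen movie moves are checked in their many oriented
variations from explicit chain maps; see also \cite{Cap,Vo}. The shortest
arguments, due to Blanchet \cite{Bl}, Ehrig, Tubbenhauer and Wedrich \cite{ETW},
and Sano \cite{Sa}, start from the fact that each movie move holds up to a
scalar. They find the scalars by computing the Reidemeister maps in Lee's
deformation. In $S^3$ there is one more move, the non-local `sweep-around',
which needs the separate argument of \cite{MWW}.

We will need no movie moves, no sweep-around, no formula for a Reidemeister
map, and no duality theorem. Apart from general position, we quote two results,
both of which merely assert existence. Reidemeister moves induce \emph{some}
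homotopy equivalences (Theorem \ref{thm:BN}), and isotopic rigid vertex graphs
are related by \emph{some} sequence of moves (Theorem \ref{thm:KY}).

Here is the argument. Mark all the crossings of a diagram $D$, and allow only
moves that keep the marked crossings alive. The map of a loop of such moves is
triangular with respect to the cube of resolutions of $D$. It preserves
homological degree, so it is diagonal, and it soon follows that it is a scalar.
A normalisation makes that scalar $1$. Hence the complex of $D$ is canonically
identified with that of any diagram which contains the crossings of $D$. Now a
crossing is recorded by a vertical arc, and arcs in a $3$-manifold are
generically disjoint. So any three generic diagrams of a link are contained in
a fourth, which makes the identifications transitive.

Several ingredients are borrowed. The cube filtration was used in \cite{MWW}
for the sweep-around, and by Ren and Yang \cite{RY} (who also point to work of
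Chen and Yang) for other particular loops. There it supplements the movie
moves; what is new here is that, with the general position argument, it
replaces them. Our normalisation is a local form of the one in
\cite{Bl,ETW,Sa}, and goes back to the canonical generators of
\cite{Lee,Ra,BNM}. Its formula resembles the foam evaluation of \cite{RW}.
Lemma \ref{lem:local} is an argument of Bar-Natan \cite[\S 8]{BN} and Khovanov
\cite{Kh2}, and Lemma \ref{lem:sharp} is in the spirit of the comparisons in
\cite[\S 4]{CMW} and \cite{BHPW}.

In \S\ref{sec:setting} we recall the two complexes and normalise the
Reidemeister maps. The functor is built in \S\ref{sec:proof}. Planar
composition and Theorem \ref{thm:compare} are dealt with in \S\ref{sec:ends},
and two calculations with seams are left to the appendix.

\section{The setting}\label{sec:setting}

Everything is smooth, and coefficients lie in $R=\Z[\frac12,\omega]$, where
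$\omega^2=-1$.

\subsection{The unoriented theory}

The objects of Bar-Natan's category $\Cob$ are crossingless tangles in a disc.
We shade them in checkerboard fashion and orient them with the shading on the
left. Morphisms are linear combinations of abstract oriented cobordisms, modulo
three relations. A sphere is $0$; a torus is $2$; and a neck equals half the
sum of the two ways of cutting it and adding a handle to one side. A cobordism
$S$ between tangles with $2n$ endpoints has degree $\chi(S)-n$.

Let $T$ be the closed surface of genus $3$. By neck cutting, $\Hom(X,Y)$ is
spanned over $R[T]$ by the surfaces that fill each boundary circle with a disc
or a punctured torus. The TQFT of the Frobenius algebra $R[T][x]/(x^2-T/8)$
shows that these are a basis. In particular,
\begin{equation}\label{eq:top}
\parbox{0.85\textwidth}{$\Hom(X,Y)$ is a free $R$-module, and its part of top
degree has rank one and is spanned by the union of discs.}
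\end{equation}

We write $C(D)$ for the usual cube of resolutions of an oriented diagram $D$, a
complex over $\Cob$. Different orderings of the crossings are identified by the
Koszul sign rule.

\begin{thm}[{Bar-Natan \cite[Theorems 1--3]{BN}}]\label{thm:BN}
The complex of a planar composite of diagrams is the planar tensor product of
their complexes. The two sides of a Reidemeister move are related by mutually
inverse homotopy equivalences of degree zero, whose entries are integer
combinations of cobordisms.
\end{thm}

A chain map is \emph{supported} in a disc if it is obtained from a chain map
for the tangles in that disc by extending by the identity. Maps supported in
disjoint discs commute.

Number the regions of $D$ so that the number goes up by one as we cross an edge
from left to right, and shade the even regions. The numbering is unique once we
fix it on one region at the boundary; for links we give the unbounded region
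the number $0$. The \emph{height} $|e|$ of an edge $e$ is the number on its
left. Let $x_e$ be the endomorphism of $C(D)$ that adds a handle at $e$ and
multiplies by $(-1)^{|e|}$. The following is well known.

\begin{lem}\label{lem:handles}
Up to homotopy, $x_e$ depends only on the component $K$ containing $e$.
\end{lem}
\begin{proof}
Let $e,e'$ be opposite edges at a crossing, so their heights differ by one. In
the complex of that crossing, let $H$ be the saddle running against the
differential. In both smoothings $dH+Hd$ is a tube from the sheet containing
$e$ to the sheet containing $e'$. Cutting it gives $\pm\frac12(x_e-x_{e'})$.
\end{proof}

We write $x_K$ for this class. When the components of two diagrams are matched
up, we say that a chain map $\Phi$ \emph{commutes with handles} if
$x_K\Phi\simeq\Phi x_K$ for all $K$. This is automatic if $\Phi$ is supported
in a disc containing no closed component, since each handle can then be placed
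outside the disc.

\begin{lem}\label{lem:scalar}
A degree zero endomorphism $\phi$ of a crossingless tangle $X$ that commutes
with handles is a scalar.
\end{lem}
\begin{proof}
Let $X_0$ be $X$ without its circles, and let $\iota\colon X_0\to X$ create the
circles. This is a union of discs, so $\phi\iota=c\iota$ for some $c\in R$, by
\eqref{eq:top}. Neck cutting writes the identity of $X$ as
$\sum m_i\,\iota\,p_i$, where the $m_i$ are products of handles. Hence
$\phi=\sum m_i\,\phi\iota\,p_i=c$.
\end{proof}

\subsection{Disorientations}

We recall the definitions from \cite{CMW}. A \emph{disoriented} curve or
surface is cut into oriented pieces, with adjacent pieces oppositely oriented.
The dividing points or curves, called \emph{seams}, carry a normal direction,
called the \emph{fringe}. The category $\DisAb$ consists of disoriented
crossingless tangles and linear combinations of abstract disoriented
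cobordisms. The three relations above are imposed away from the seams, along
with two more.
\begin{itemize}
\item[(F1)] Adding a small circular seam multiplies a surface by $\omega$ if
its fringe points inwards, and by $\omega^{-1}$ if it points outwards.
\item[(F2)] Reconnecting two parallel segments of seam whose fringes face each
other multiplies a surface by $\omega$.
\end{itemize}

The complex $\br D$ is the same cube as $C(D)$, except that each edge keeps its
orientation from $D$. One smoothing $O$ of a crossing is then oriented. The
other, $U$, has two seam points, and their fringes point right when the strands
point up. Positive and negative crossings give
\[ (qO\to q^2U) \qquad\text{and}\qquad (q^{-2}U\to q^{-1}O), \]
where $O$ is in homological degree zero and each map is a saddle with one seam
joining the two points.

Maps can be carried from one theory to the other by drawing seams along the
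contour lines of a height function.

\begin{lem}\label{lem:sharp}
There is a linear rule $\Phi\mapsto\Phi^\sharp$, from maps $C(D)\to C(D')$ to
maps $\br D\to\br{D'}$, which preserves degrees, identities, differentials,
composition and planar composition. Moreover:
\begin{enumerate}
\item $x_e^\sharp$ adds a handle at $e$, with no sign;
\item for an oriented Morse move $P$, the map $P^\sharp$ is a power of $\omega$
times the oriented surface $P$;
\item adding a constant to the numbering of the regions multiplies each
homogeneous $\Phi^\sharp$ by a power of $\omega$.
\end{enumerate}
\end{lem}

What we gain from disorientations is a local way of attaching a number to a
chain map. Let $S$ be a disoriented cobordism between \emph{oriented}
crossingless tangles. Call an orientation $o$ of the underlying surface
\emph{admissible} if it agrees with the given one near the boundary. Let $S_o$
be the union of the pieces on which it disagrees, and let $m_o$ count the seams
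whose fringes point out of $S_o$. The \emph{weight} of $S$ is
\[ \lambda(S)=\sum_{o\text{ admissible}}(-1)^{m_o}\,\omega^{\chi(S_o)}. \]
The weight of a chain map $\br D\to\br{D'}$ is the weight of its entry between
the two oriented smoothings.

\begin{lem}\label{lem:weight}
The weight is well defined, invariant under homotopy, and multiplicative under
planar composition. Identity maps and oriented Morse moves have weight $1$. If
either of $\Theta$ and $\Phi$ commutes with handles, then
$\lambda(\Theta\Phi)=\lambda(\Theta)\lambda(\Phi)$.
\end{lem}

Both lemmas are proved in the appendix.

\subsection{The Reidemeister maps}\label{ssec:R}

Let $\Phi$ be an equivalence from Theorem \ref{thm:BN}. It commutes with
handles, so $\lambda(\Phi^\sharp)$ is a unit. We assign to the Reidemeister
move the map
\[ \Phi^\sharp/\lambda(\Phi^\sharp), \]
extended by the identity, and to the reverse move its inverse. By Lemma
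\ref{lem:sharp}(3) this does not depend on the numbering. Any composite of
these maps and planar isotopies commutes with handles and has weight $1$.

All these maps come from $\Cob$, as do the Morse moves, so an identity between
them may be proved there. We will do so without writing $\sharp$.

\section{Doing without movie moves}\label{sec:proof}

\subsection{Marked crossings}

A \emph{tangle with coupons} is a rigid vertex graph: its vertices are small
flat discs, which are carried along by isotopies. Our coupons have four legs or
none. The arcs and circles outside the coupons are called \emph{strands}.

\begin{thm}[Kauffman \cite{Ka}, Yamada \cite{Ya}]\label{thm:KY}
Diagrams of isotopic tangles with coupons are related by a sequence of the
following \emph{moves}: planar isotopies; Reidemeister moves away from the
coupons; \emph{slides} of a strand over or under a coupon; and \emph{flips},
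which turn a coupon over and (if it has legs) create one crossing on each side
of it. The sequence can be chosen to match up strands and coupons as the
isotopy does.
\end{thm}

This is usually stated for closed graphs. In either setting it is
Reidemeister's argument with two extra accidents: during a generic isotopy a
strand may cross the shadow of a coupon, or a coupon may become vertical. A
generic isotopy in $S^3$ misses $\infty$, so the theorem applies there too.

We will fill each coupon with a crossingless tangle or with a single crossing,
which we then call \emph{marked}. After filling, a slide or flip can be
achieved by ordinary Reidemeister moves inside its disc. We choose any such
moves and assign to it the composite of their maps.

Write $W\to W'$ for the part of a slide or flip that lies in its disc, and
$W[X]$ for the result of filling the coupon with $X$. Let $A$ be the sliding
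arc, or the empty set in the case of a flip.

\begin{lem}\label{lem:local}
Let $X$ and $Y$ be oriented crossingless fillings with the same boundary.
Modulo homotopy, the chain maps $C(W[X])\to C(W'[Y])$ of nonzero homological
degree vanish, and those of homological degree zero form a graded module
isomorphic to $\Hom(X\sqcup A,Y\sqcup A)$.
\end{lem}
\begin{proof}
Attaching a crossing at two adjacent endpoints is an equivalence of homotopy
categories, since the opposite crossing undoes it. Attach crossings so as to
pull one end of $A$ past the legs that it crosses in $W$; for a flip, attach
none. The two diagrams become isotopic to $X\sqcup A$ and $Y\sqcup A$, whose
complexes have a single term, in degree zero.
\end{proof}

Let $E$ be a diagram with $r$ marked crossings. For $v\in\{0,1\}^r$, let $E_v$
be the result of smoothing them according to $v$, where $0$ denotes the
smoothing of lower homological degree. Then $C(E)$ is made of \emph{layers},
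which are shifted copies of the $C(E_v)$, and the differential takes layer $v$
into the layers $w\ge v$. Call a chain map \emph{triangular} if it does the
same. The diagonal blocks of such a map are chain maps between layers, and they
compose when the maps do. To speak of handles on $E_v$, we orient it
arbitrarily and carry that orientation along the moves.

\begin{lem}\label{lem:triangular}
The map of any move of marked diagrams is homotopic to a triangular map whose
diagonal blocks commute with handles.
\end{lem}
\begin{proof}
It suffices to find a triangular representative supported in the disc of the
move, because no $E_v$ has a closed component in that disc. There is nothing to
do unless the move is a slide or flip $W\to W'$ of a marked crossing. In that
case we work inside the disc, where there are two layers. The only unwanted
block, $\Phi_{10}$, goes from layer $1$ to layer $0$. It is a chain map, since
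layer $1$ is a subcomplex and layer $0$ is a quotient.

Reorient the four legs alternately in and out, so that both smoothings $X_0$
and $X_1$ become oriented. Layer $i$ of the source is $C(W[X_i])$, shifted
homologically by $i+s$ for some $s$. The same $s$ serves for the target.
Indeed, the move preserves the writhe for both the old and the new orientation,
so it changes the number of negative crossings by the same amount for both.

Thus $\Phi_{10}$ is a chain map $C(W[X_1])\to C(W'[X_0])$ of homological degree
one. By Lemma \ref{lem:local} it has a nullhomotopy $H$. Extend $H$ by zero and
subtract $dH+Hd$.
\end{proof}

\begin{prop}\label{prop:rigid}
Suppose that every crossing of $D$ is marked. Two sequences of moves from $D$
to a marked diagram $E$ which match up strands and marked crossings in the same
way induce homotopic maps.
\end{prop}
\begin{proof}
Follow one sequence and return along the other. By Lemma \ref{lem:triangular},
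the resulting endomorphism $\Phi$ of $C(D)$ may be taken to be triangular, with
diagonal blocks commuting with handles.

Each $D_v$ is crossingless, so layer $v$ lies in the single homological degree
$\sum v_i-n_-$, where $n_-$ is the number of negative crossings. As $\Phi$
preserves homological degree, it has no block from $v$ to any $w>v$. So it is
diagonal. Every component of $D_v$ has returned to itself with its orientation,
so by Lemma \ref{lem:scalar} the block at $v$ is a scalar $c_v$.

Along each edge $v\to w$ of the cube the differential is a nonzero element of a
free $R$-module, and $\Phi$ commutes with it. Hence $c_v=c_w$, and $\Phi$ is a
scalar. That scalar is its weight, which is $1$.
\end{proof}

From now on, equality of chain maps means equality up to homotopy.

\subsection{Changing the diagram}\label{ssec:views}

Think of $B^3$ as $B^2\times[-1,1]$, with tangles ending on the side, and of
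$S^3$ as $\RR^3\cup\infty$. Let $G$ be the group of diffeomorphisms of $M$ that
are isotopic to the identity, rel a neighbourhood of the boundary. A
\emph{view} of a tangle $L$ is an $f\in G$ such that $f(L)$ misses $\infty$ and
projects vertically to a regular diagram $D_f$. The \emph{crossing arcs} of $f$
are the preimages under $f$ of the vertical segments joining the two branches
at each crossing. Two views are \emph{disjoint} if their crossing arcs are.

A view $h$ \emph{refines} $f$ if, near each crossing arc of $f$, it agrees with
$f$ followed by a translation. Every crossing of $D_f$ then reappears in $D_h$.
Refinement is transitive.

\begin{lem}\label{lem:generic}
Given finitely many views of $L$, there is a view disjoint from them all.
Finitely many pairwise disjoint views have a common refinement.
\end{lem}
\begin{proof}
Take any view $k$. Slide the ends of its crossing arcs along $L$, off the ends
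of the given arcs, and then push their interiors off the given arcs. This is
done by a small diffeomorphism $\eta$ preserving $L$, and $k\eta^{-1}$ is the
view we want.

For the second claim, thicken the crossing arcs of the views $f_i$ to disjoint
thin balls. Embed each ball by its own $f_i$, followed by a small translation,
so that the images have disjoint shadows. Orientation preserving embeddings of
a disjoint union of balls in the interior of $M$ are all ambient isotopic, so
this embedding extends to some $h\in G$. Perturb $h$ away from the arcs to make
it a view.
\end{proof}

Suppose $h$ refines $f$. Mark all the crossings of $D_f$, and the corresponding
ones of $D_h$. These are diagrams of isotopic tangles with coupons, matched up
by $hf^{-1}$. Theorem \ref{thm:KY} joins them by a sequence of moves, and by
Proposition \ref{prop:rigid} the resulting equivalence
\[ \psi(f,h)\colon\br{D_f}\to\br{D_h} \]
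does not depend on the sequence.

\begin{prop}\label{prop:transition}
There are equivalences $\Psi(f,g)\colon\br{D_f}\to\br{D_g}$, for all views
$f,g$ of $L$, such that $\Psi(g,k)\Psi(f,g)=\Psi(f,k)$, and
$\Psi(f,h)=\psi(f,h)$ when $h$ refines $f$. They are locally constant as $L$
varies.
\end{prop}
\begin{proof}
If $f$ and $g$ have a common refinement $h$, put
$\pair{f,g}=\psi(g,h)^{-1}\psi(f,h)$. Suppose $h'$ is another. In $D_h$ and
$D_{h'}$ mark the crossings of both $f$ and $g$, and let $\theta$ be the map of
a sequence of moves between these diagrams. Forgetting some of the marks still
leaves a sequence of moves, so
\[ \theta\psi(f,h)=\psi(f,h')\qquad\text{and}\qquad
   \theta\psi(g,h)=\psi(g,h'). \]
Thus $\pair{f,g}$ is independent of $h$. It follows that
$\pair{g,k}\pair{f,g}=\pair{f,k}$ whenever $f,g,k$ have a common refinement.

For arbitrary $f$ and $g$, choose $k$ disjoint from both and put
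$\Psi(f,g)=\pair{k,g}\pair{f,k}$. If a second choice $k'$ is disjoint from $k$,
then each of the triples $f,k,k'$ and $g,k,k'$ has a common refinement, so
\[ \pair{k',g}\pair{f,k'}=\pair{k',g}\pair{k,k'}\pair{f,k}
   =\pair{k,g}\pair{f,k}. \]
Any two choices are disjoint from a third, so $\Psi$ is well defined. Making
the same choice for three views proves transitivity. If $h$ refines $f$, choose
$k$ disjoint from $h$. Then $f,h,k$ have a common refinement, so
$\Psi(f,h)=\pair{f,h}=\psi(f,h)$.

Finally, $\Psi(f,g)$ is computed from a zigzag of four refinements. When $L$ is
moved slightly these remain refinements, and the marked diagrams change by
planar isotopy. The same sequences of moves therefore compute $\Psi(f,g)$ for
the new tangle.
\end{proof}

\subsection{Cobordisms}

Let $\Sigma\subset M\times I$ be a cobordism with slices $L_t$, and suppose the
time function on $\Sigma$ has finitely many critical points. For $f\in G$, map
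$\Sigma$ to $\RR^2\times I$ by applying $f$ and projecting vertically. We call
$f$ a \emph{view of the slice} $L_t$ if this map is defined and is an immersion
along $L_t$, and its only multiple points on $L_t$ are ordinary crossings
between noncritical points. For regular $t$ this is the earlier definition. The
condition is open in $t$ and in $\Sigma$. By general position every slice has a
view, and Lemma \ref{lem:generic} holds for slices with the same proof.

Suppose that $a$ and $b$ are regular values and $f$ is a view of every slice
over $[a,b]$. Then the movie seen through $f$ contains no Reidemeister moves,
so its crossings persist. Each way of smoothing them gives a disoriented
cobordism, with seams along the tracks of the seam points. Together these form
a chain map $Z_f$ from the complex at time $a$ to the complex at time $b$. A
small deformation of $\Sigma$ only moves these surfaces by an isotopy, and so
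does not change $Z_f$.

Call $\Sigma$ \emph{generic} if its time function is Morse, with distinct
critical values.

\begin{lem}\label{lem:square}
If $\Sigma$ is generic and $f,g$ are both views over $[a,b]$, then
\[ \Psi_{L_b}(f,g)\,Z_f=Z_g\,\Psi_{L_a}(f,g). \]
\end{lem}
\begin{proof}
By subdividing, we may assume that $[a,b]$ is a very short interval around a
time $t$. If $t$ is regular, the claim is the local constancy of $\Psi$. So
suppose $L_t$ contains a critical point $p$. Join $f$ to $g$ by a zigzag of
refinements for $L_t$. It serves for the nearby slices too, so we may assume
that $g$ refines $f$.

At $p$ the surface $\Sigma$ is tangent to $M\times\{t\}$, so a neighbourhood of
$p$ in $\Sigma$ projects to an embedded disc $\Delta\subset M$. Take it so
small that in both views it projects injectively to the plane, with shadow
missing the rest of the slice. Treat $\Delta$ as one more coupon, with four
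legs at a saddle and none at a birth or death. Up to a small isotopy, $L_a$ and
$L_b$ are obtained by filling $\Delta$ with crossingless tangles $X$ and $Y$.
Both $Z_f$ and $Z_g$ are the Morse move $P\colon X\to Y$ in $\Delta$.

Choose a sequence of moves from $D_f$ to $D_g$, using as coupons $\Delta$ and
the crossings of $f$. Filled with $X$ it computes $\psi(f,g)$ for $L_a$, and
filled with $Y$ it computes $\psi(f,g)$ for $L_b$. So it is enough to see that
$P$ commutes with each move. This is clear for moves away from $\Delta$.

For a slide or flip of $\Delta$ we must compare two maps
$C(W[X])\to C(W'[Y])$, both having the degree of $P$. Since $P$ is a disc,
Lemma \ref{lem:local} and \eqref{eq:top} place them in a free $R$-module of
rank one. Both have weight $1$ by Lemma \ref{lem:weight}, so they are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose a view $f$ of each tangle $L$, taking the identity when it is a view,
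and put $\Kh(L)=\br{D_f}$.

An \emph{atlas} for $\Sigma$ consists of regular values $0=t_0<\dots<t_m=1$ and
a view $f_i$ over each $[t_{i-1},t_i]$. Atlases exist by compactness. An atlas
gives a map $\Kh(L_0)\to\Kh(L_1)$: compose the maps $Z_{f_i}$, using $\Psi$ to
change views at each $t_i$. Subdividing an atlas does not change this map. If
$\Sigma$ is generic, then two atlases with the same $t_i$ give the same map, by
Lemma \ref{lem:square} and the transitivity of $\Psi$. So we have a well
defined map $\Kh(\Sigma)$ for generic $\Sigma$. It respects composition and
identities.

Every cobordism is isotopic to a generic one. An isotopy $\Sigma_s$ between
generic cobordisms can be perturbed so that every $\Sigma_s$ has finitely many
critical points, and all but finitely many are generic \cite{Ce}. An atlas for
any one $\Sigma_{s_0}$ is also an atlas for the nearby $\Sigma_s$, and each of
its factors $Z$ and $\Psi$ is constant for $s$ near $s_0$. Hence
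$\Kh(\Sigma_0)=\Kh(\Sigma_1)$, and we have a functor.

The track of an isotopy has no critical points, so its map is a composite of
degree zero equivalences. Planar composition is checked in
\S\ref{ssec:planar}.
\end{proof}

\begin{rem}
Proposition \ref{prop:rigid} does not say that every loop of links acts
trivially, since a loop need not bring the crossing arcs back to themselves.
The sweep-around does bring them back, which is why $S^3$ needed no extra work.
\end{rem}

\section{Loose ends}\label{sec:ends}

\subsection{Planar composition}\label{ssec:planar}

Let $L$ be a planar composite of tangles $L_i$. Views $f_i$ of the $L_i$ glue
to a view $f$ of $L$. If each $h_i$ refines $f_i$, then $h$ refines $f$, and
sequences of moves in the separate discs combine to a sequence from $D_f$ to
$D_h$. The maps of \S\ref{ssec:R} are local, so $\psi(f,h)$ is the planar
composite of the $\psi(f_i,h_i)$. By taking zigzags, the same holds for $\Psi$.
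It holds for the maps $Z$ by definition. Gluing atlases with a common
subdivision now shows that $\Kh$ respects planar composition.

\subsection{Comparison with the original theory}

The functor sends a Morse move to the oriented surface itself. We claim that it
sends a Reidemeister move to the map of \S\ref{ssec:R}. By
\S\ref{ssec:planar} we may work in the disc of the move. Attaching crossings at
the boundary, as in Lemma \ref{lem:local}, makes both sides isotopic to a
crossingless tangle without circles. So by \eqref{eq:top} the degree zero maps
between the two sides, over $\Cob$, form a free module of rank one. Both of our
maps come from this module and have weight $1$, which proves the claim.

\begin{proof}[Proof of Theorem \ref{thm:compare}]
The complex $\br D$ has the same smoothings and shifts as $C(D)$. Evaluating
each circle to $q+q^{-1}$ in its Euler characteristic therefore gives the usual
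state sum for the Jones polynomial.

On closed curves, let $\Alt\colon\Cob\to\DisAb$ regard an oriented surface as a
disoriented one without seams. The coefficients of a homogeneous morphism of
$\Cob$ are monomials $cT^k$, and can be read off by capping with discs and
punctured tori. Since $\lambda(cT^k)=2^kc$, the functor $\Alt$ is faithful. In
\S\ref{app:sharp} we obtain isomorphisms $\Alt C(D)\cong\br D$ which carry
$\Alt\Phi$ to $\Phi^\sharp$.

If $\Phi\colon C(D)\to C(D')$ is the original map of a Reidemeister or Morse
move, then our map is $\Phi^\sharp/\lambda(\Phi^\sharp)$. Let $b(D)$ be the
number of circles of odd height in the oriented smoothing of $D$. The entries
of $\Phi$ are integer combinations of cobordisms, and a parity count
(\S\ref{app:weight}) gives
\begin{equation}\label{eq:parity}
\lambda(\Phi^\sharp)\in\omega^{b(D)-b(D')}\,\Z .
\end{equation}
The integer here is $\pm1$. For a Reidemeister move this is because
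\eqref{eq:parity} applies to the inverse too, and for a Morse move it is Lemma
\ref{lem:sharp}(2). After multiplying the isomorphism $\Alt C(D)\to\br D$ by
$\omega^{b(D)}$, only signs remain.
\end{proof}

\appendix
\section{Calculations with seams}

\subsection{Proof of Lemma \ref{lem:sharp}}\label{app:sharp}

A \emph{height function} on an object of $\Cob$ is an integer valued function,
locally constant except at finitely many points where it jumps by one. It makes
the object disoriented: orient the part at height $j$ by $(-1)^j$ times its
orientation in $\Cob$, and point the fringes uphill. At a crossing whose
strands point up, the two left edges have some height $j$ and the two right
edges have height $j+1$. So the heights of the edges turn each smoothing of $D$
into exactly the object that appears in $\br D$.

Let $S\colon X\to Y$ be a cobordism, where $X$ and $Y$ have height functions
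agreeing at the endpoints. Smooth out the jumps and extend to a generic
function $\eta\colon S\to\RR$, constant on each vertical side. The half-integer
level curves cut $S$ into pieces $S_j$, on which $\eta$ is within $\frac12$ of
$j$. The same rules make $S$ into a disoriented surface $S_\eta$. Put
\[ J(S)=\omega^{-w}S_\eta,\qquad
   w=\sum_j j\,\bigl(\chi(S_j)-\chi(S_j\cap X)\bigr). \]
Along a generic path between two choices of $\eta$, the seams change by
isotopy and by the moves (F1) and (F2) and their inverses. A new circle changes
$w$ by $1$ if its fringe points inwards and by $-1$ otherwise, and the
reconnection in (F2) changes $w$ by $1$. So $J(S)$ is independent of $\eta$.
Taking $\eta$ constant on a sphere, a torus or a neck shows that $J$ respects
the relations of $\Cob$. Since $w$ vanishes on identities and is additive under
both kinds of gluing, $J$ is a functor and respects planar composition.

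The saddle in the differential has $w=0$ at a positive crossing, and
$w=-(2j+1)$ at a negative crossing with heights $j,j+1$. Let $\rho(X)$ be the
product of $\omega^{2j+1}$ over the negative crossings at which the smoothing
$X$ is disoriented, and define $\sharp$ on matrix entries by
\[ S^\sharp=\rho(Y)\rho(X)^{-1}J(S). \]
This takes differentials to differentials. A handle at height $j$ has $w=-2j$,
which gives (1). On an oriented Morse move we can take $\eta$ constant, which
gives (2).

For (3), let $r_\pm(X)$ count the positive and negative crossings at which $X$
is disoriented, and let $r=r_++r_-$. There are $r(X)+r(Y)$ seam arcs in $S$ and
$2r(X)$ seam points in $X$. So adding $1$ to all the numbers (which also swaps
the shading) leaves $S_\eta$ unchanged and raises $w$ by $\deg S+r(Y)-r(X)$.
The grading shift of $X$ is $r_+(X)-r_-(X)$ plus a constant. For the entries of
a homogeneous map, the change in $w$ is therefore a constant plus
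$2r_-(Y)-2r_-(X)$. The resulting signs cancel those from $\rho(X)$ and
$\rho(Y)$, which change by $(-1)^{r_-(X)}$ and $(-1)^{r_-(Y)}$. \qed

\medskip
For closed curves, $\Alt$ is $J$ with all heights zero. Applying $J$ to the
identity cylinders from height zero to the heights of $D$, and multiplying by
$\rho$, gives the isomorphisms $\Alt C(D)\cong\br D$ used above.

\subsection{Proof of Lemma \ref{lem:weight}}\label{app:weight}

A sphere has weight $1+\omega^2=0$ and a torus has weight $2$. Adding a handle
multiplies the term of an orientation $o$ by $-1$ if the handle lies in $S_o$,
and by $1$ otherwise. So when a neck is cut, the orientations that do not match
across the cut cancel between the two summands, and the others give the weight
of the uncut surface.

A small circle with inward fringe contributes $\omega$ if it is drawn outside
$S_o$, and $-\omega^{-1}=\omega$ if it is drawn inside. Reversing its fringe
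changes the sign, giving $\omega^{-1}$. In (F2), if the strip between the two
segments lies in $S_o$, then $\chi(S_o)$ goes up by one and $m_o$ is unchanged.
If not, then $\chi(S_o)$ goes down by one and $m_o$ changes by one, because an
oriented band move changes the number of circles by one. Either way the factor
is $\omega$. So $\lambda$ is well defined.

A saddle of the differential that begins or ends at the oriented smoothing has
no orientation agreeing with both of its arcs there. Hence
$\lambda(dH+Hd)=0$. Admissible orientations are prescribed along the vertical
sides, so $\lambda$ is multiplicative under planar composition. An oriented
surface without closed components has just one admissible orientation, and has
weight $1$.

Now let $\Phi\colon\br D\to\br E$ commute with handles; the other case is
symmetric. Put $\pi=\prod_e\frac12(1+x_e^\sharp)$, the product being over the
edges of $E$. Each handle can be moved through $\Phi$ to the source, where it
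does not affect the weight. So $\lambda(\Theta\pi\Phi)=\lambda(\Theta\Phi)$. On
the other hand, inserting $\pi$ keeps exactly the terms whose orientation
agrees with every edge of $E$. Such terms pass through the oriented smoothing
of $E$, and split there into a term of $\lambda(\Theta)$ and a term of
$\lambda(\Phi)$. So $\lambda(\Theta\pi\Phi)=\lambda(\Theta)\lambda(\Phi)$. \qed

\medskip
It remains to check \eqref{eq:parity}. For a cobordism $S$ between the oriented
smoothings of two link diagrams, each term of $\lambda(S^\sharp)$ is
$\pm\omega^{\chi(S_o)-w}$, and $w$ has the parity of
$\sum_{j\text{ odd}}\chi(S_j)$. On a component of $S$ where $o$ is the
orientation from $\Cob$, the boundary circles have even height and $S_o$
consists of the odd pieces. Its contribution to the exponent is even. On any
other component, the boundary circles have odd height and $S_o$ consists of the
even pieces. Its contribution has the parity of its Euler characteristic, and
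hence of its number of boundary circles. So the exponent is congruent to
$b(D)+b(D')$ modulo $2$.

\end{document}
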